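\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\ImPt}{\mathrm{Im}\,}
\newcommand{\ball}{\mathbb{B}_n}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Minimal projections onto Bergman spaces]{Minimal projections onto Bergman spaces and the projection constant of the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least norm of a projection from $L^1$ onto the Bergman space $A^1$ of the unit ball, in every dimension and for every standard weight. It equals $2^n$ divided by the largest eigenvalue of an explicit integral operator on the half-line. The same formula gives the projection constants of the growth spaces; that of the Bloch space is $2.48\ldots$. No Forelli--Rudin projection is minimal. We also show that the ball has the smallest constant among bounded domains with $C^2$ boundary.
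\end{abstract}

\maketitle

\section{Introduction}

Let $\ball$ be the unit ball of $\bbC^n$ and let $dV$ be Lebesgue measure. For $1\le p<\infty$ and $\alpha>-1$ we write
\[
L^p_\alpha:=L^p\big(\ball,(1-|z|^2)^\alpha dV\big),
\]
and we denote by $A^p_\alpha$ the Bergman space of holomorphic functions in $L^p_\alpha$. For $\beta>0$, the growth space $H^\infty_\beta$ consists of the holomorphic functions on $\ball$ with
\[
\|f\|:=\sup_{z\in\ball}(1-|z|^2)^\beta|f(z)|<\infty .
\]
The Bloch space $\mathcal B$ of the disc, normalized by $f(0)=0$ and normed by $\sup(1-|z|^2)|f'(z)|$, is isometric to $H^\infty_1$ with $n=1$.

If $Y$ is a closed subspace of a Banach space $X$, its relative projection constant is
\[
\lambda(Y,X):=\inf\{\|P\|: P \text{ is a linear projection of $X$ onto $Y$}\},
\]
and a projection attaining the infimum is called minimal. The projection constant $\lambda(Y)$ is the supremum of $\lambda(Y,X)$ over all $X$ that contain $Y$ isometrically. This supremum is attained whenever $X$ is an $L^\infty$ space of a $\sigma$-finite measure, since such spaces are $1$-injective.

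Shields and Williams \cite{SW71} for the disc, and Forelli and Rudin \cite{FR74} for the ball, showed that the Bergman space $A^1$ is complemented in $L^1$. For real $\sigma>\alpha$ the Forelli--Rudin operator
\[
(Q_\sigma f)(z):=\frac{\Gamma(n+1+\sigma)}{\pi^n\Gamma(1+\sigma)}\int\limits_{\ball}\frac{(1-|w|^2)^\sigma f(w)}{(1-z\cdot\overline w)^{n+1+\sigma}}\,dV(w)
\]
projects $L^1_\alpha$ onto $A^1_\alpha$, and its norm is
\begin{equation}\label{eq:FR}
\|Q_\sigma\|=\frac{\Gamma(n+1+\sigma)\Gamma(1+\alpha)\Gamma(\sigma-\alpha)}{\Gamma(1+\sigma)\,\Gamma^2\left(\frac{n+1+\sigma}{2}\right)}.
\end{equation}
See \cite{FR74} for $\alpha=0$; the general case follows from the sharp integral estimates of \cite{Liu15}.

We address the question of how small the norm of an arbitrary projection can be. The answer is expressed through the gamma distribution
\[
d\gamma_\beta(t):=\frac{t^{\beta-1}e^{-t}}{\Gamma(\beta)}\,dt,\qquad t>0,
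\]
and the positive trace class operator on $L^2(\gamma_\beta)$ given by
\[
(T_{n,\beta}f)(s):=\int\limits_0^\infty\left(\frac{2\sqrt{st}}{s+t}\right)^{n}f(t)\,d\gamma_\beta(t).
\]
Put
\[
\lambda_n(\beta):=\frac{2^n}{\|T_{n,\beta}\|}.
\]

\begin{thm}\label{thm:main}
Let $n\ge1$ and $\alpha>-1$. Then
\[
\lambda(A^1_\alpha,L^1_\alpha)=\lambda(H^\infty_{\alpha+1})=\lambda_n(\alpha+1).
\]
\end{thm}

A minimal projection is written down in \eqref{eq:minimal} below.

The norms of the Bergman projection and of the operators $Q_\sigma$ have been studied by Zhu \cite{Zhu06}, Dostani\'c \cite{Dos08} and Liu \cite{Liu15,Liu18}, and, with values in the Bloch space, by Per\"al\"a \cite{Per12} and by Kalaj and Markovi\'c \cite{KM14}. These works treat particular operators, so they bound projection constants only from above. The isomorphism classes of growth spaces on the disc were determined by Lusky \cite{Lus06}. To our knowledge, the constants in Theorem \ref{thm:main} were not known for any $n$ and $\alpha$.

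The usual way to compute a projection constant is Rudin's averaging argument \cite{Rud62}, used for noncompact groups by Rosenthal \cite{Ros66}. It settles the question when there is only one invariant projection, as for the spaces of homogeneous polynomials treated by Ryll and Wojtaszczyk \cite{RW83}. Here we average over a solvable group of automorphisms fixing a boundary point. An infinite-dimensional family of projections survives, and minimizing over it amounts to the following sharp inequality on the half-plane $\Pi:=\{\zeta=x+iy: x>0\}$.

\begin{thm}\label{thm:extremal}
Let $n\ge1$ and $\beta>0$. If $F$ is holomorphic in $\Pi$ and the integral on the right is finite, then
\[
\Bigg|\int\limits_1^\infty F(x)(x-1)^{n-1}dx\Bigg|\le
\frac{(n-1)!\,\Gamma(\beta)\,\|T_{n,\beta}\|}{4\pi\,\Gamma(n+\beta-1)}\int\limits_\Pi|F|\,x^{n+\beta-2}\,dx\,dy .
\]
Equality holds exactly for the constant multiples of $G^2$, where $G$ is defined by \eqref{eq:G}.
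\end{thm}

Once $G$ is known to have no zeros, this follows by the square root argument familiar from extremal problems in $H^1$ \cite[Chapter 8]{Dur70}. The difficulty is to exclude zeros, and we do this with Bondesson's theory of generalized gamma convolutions \cite{Bon92}.

We know of no closed form for $\|T_{n,\beta}\|$, but it is easily estimated. Below, $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{cor}\label{cor:size}
For all $n\ge1$ and $\beta>0$,
\begin{equation}\label{eq:bounds}
\max\left\{1,\ \frac{\Gamma(\beta)\,e^\beta\,\Gamma\left(\frac{n+1}{2}\right)}{2\sqrt\pi\,\beta^\beta\,\Gamma\left(\frac n2\right)}\right\}
\le\frac{\lambda_n(\beta)}{2^n}\le\frac{\left(\beta+\frac12\right)_n}{(\beta)_n}.
\end{equation}
For fixed $\beta$,
\begin{equation}\label{eq:asymp}
\lambda_n(\beta)\sim\Gamma(\beta)\left(\frac e\beta\right)^{\beta}2^n\sqrt{\frac{n}{8\pi}},\qquad n\to\infty.
\end{equation}
The Bloch space satisfies $2.484<\lambda(\mathcal B)<2.490$.
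\end{cor}

\begin{cor}\label{cor:FR}
We have $\|Q_\sigma\|>\lambda(A^1_\alpha,L^1_\alpha)$ for all $n\ge1$ and $\sigma>\alpha>-1$. For $\alpha=0$,
\[
\lim_{n\to\infty}\frac{\inf_{\sigma>0}\|Q_\sigma\|}{\lambda(A^1_0,L^1_0)}=\log4 .
\]
\end{cor}

Theorem \ref{thm:main} has a counterpart for $1<p<\infty$. The regular norm $\|P\|_{\rm reg}$ of an operator on $L^p_\alpha$ is the infimum of $\|Q\|$ over the positivity preserving operators $Q$ with $|Pf|\le Q|f|$ for all $f$. For an integral operator it is the norm obtained on replacing the kernel by its modulus, which is the quantity that Schur's test controls.

\begin{thm}\label{thm:regular}
Let $1<p<\infty$ and $\alpha>-1$. The minimum of $\|P\|_{\rm reg}$ over all projections $P$ of $L^p_\alpha$ onto $A^p_\alpha$ is $\lambda_n\big(\frac{\alpha+1}{p}\big)$.
\end{thm}

For the ordinary operator norm this gives only an upper bound. We do not determine $\lambda(A^p_\alpha,L^p_\alpha)$ for $p\neq1,2$.

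Our last result says that the ball is extremal. For a domain $\Omega$, let $A^1(\Omega)$ be the space of holomorphic functions in $L^1(\Omega,dV)$.

\begin{thm}\label{thm:domains}
If $\Omega\subset\bbC^n$ is a bounded domain with $C^2$ boundary, then every projection of $L^1(\Omega)$ onto $A^1(\Omega)$ has norm at least $\lambda_n(1)$.
\end{thm}

Section 2 fixes notation and collects the known facts we use, and Section 3 contains the technical lemmas. Theorem \ref{thm:extremal} is proved in Section 4, and Theorems \ref{thm:main} and \ref{thm:regular} in Section 5. The corollaries are derived in Section 6, and Theorem \ref{thm:domains} in Section 7.

\section{Preliminaries}

From now on $n\ge1$ and $\beta>0$ are fixed. We abbreviate
\[
\nu:=n+\beta,\qquad \gamma:=\gamma_\beta,\qquad T:=T_{n,\beta},\qquad \lambda:=\lambda_n(\beta),
\]
and we fix an integer $M>2\nu$.

\subsection{The Siegel upper half-space}

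Write $z=(z',z_n)\in\bbC^{n-1}\times\bbC$, and let
\[
\rho(z,w):=\tfrac i2(\overline w_n-z_n)-z'\cdot\overline{w'},\qquad \rho(z):=\rho(z,z)=\ImPt z_n-|z'|^2 .
\]
Let $\calU:=\{z:\rho(z)>0\}$ and $\bfi:=(0',i)$. For $1\le p\le\infty$, let $X_p$ be the space of measurable functions on $\calU$ with
\[
\|f\|_{X_p}:=\|\rho^\beta f\|_{L^p(\rho^{-1}dV)}<\infty,
\]
and let $Y_p$ be its subspace of holomorphic functions.

The Cayley transform $\Phi(\xi)=(\xi',i(1-\xi_n))/(1+\xi_n)$ maps $\ball$ onto $\calU$. Its real Jacobian is $4|1+\xi_n|^{-2n-2}$, and $\rho(\Phi(\xi))=(1-|\xi|^2)|1+\xi_n|^{-2}$; see \cite[Chapter XII]{Ste93}. Hence
\[
f\longmapsto 4^{1/p}(1+\xi_n)^{-2\beta-2n/p}\,f\circ\Phi
\]
identifies the pair $(X_p,Y_p)$ isometrically with $(L^p_\alpha,A^p_\alpha)$, where $\alpha=p\beta-1$, and it preserves regular norms. For $p=\infty$ it identifies $Y_\infty$ with $H^\infty_\beta$, so that $\lambda(H^\infty_\beta)=\lambda(Y_\infty,X_\infty)$. We may therefore work on $\calU$.

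\subsection{The affine group}

The maps
\[
g:\ z\longmapsto\big(rz'+a,\ |r|^2z_n+u+2i\,rz'\cdot\overline a+i|a|^2\big),
\]
with $r\in\bbC\setminus\{0\}$, $a\in\bbC^{n-1}$ and $u\in\bbR$, form a solvable group $\widetilde S$ of automorphisms of $\calU$. With $\chi(g):=|r|^2$ we have
\begin{equation}\label{eq:left}
\rho(gz,gw)=\chi(g)\rho(z,w),\qquad \|f\circ g\|_{X_p}=\chi(g)^{-\beta-n/p}\|f\|_{X_p}.
\end{equation}
The subgroup $S$ defined by $r>0$ acts simply transitively. We identify $g\in S$ with $g\bfi\in\calU$, so that $\chi=\rho$. By \eqref{eq:left} and the sub-mean value inequality at $\bfi$,
\begin{equation}\label{eq:pointwise}
|f(z)|\le C\rho(z)^{-\beta-n/p}\|f\|_{X_p},\qquad f\in Y_p.
\end{equation}

The measure $d\tau:=\rho^{-n-1}dV$ is a left Haar measure on $S$, and $\rho^{-1}dV$ is a right Haar measure. Thus
\begin{equation}\label{eq:haar}
\int\limits_S f(gh)\,d\tau(g)=\chi(h)^n\int\limits_Sf\,d\tau,\qquad
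\int\limits_Sf(h^{-1})\chi(h)^n\,d\tau(h)=\int\limits_Sf\,d\tau .
\end{equation}
Let $(R_hf)(g):=f(gh)$. Multiplication by $\rho^\beta$ turns $h\mapsto\chi(h)^\beta R_h$, acting on $X_p$, into the right regular representation on $L^p(S)$. In particular,
\begin{equation}\label{eq:right}
\|R_h\|_{X_p\to X_p}=\chi(h)^{-\beta}.
\end{equation}

We need two standard consequences of solvability \cite{Gre69}.
\begin{enumerate}
\item[(A1)] Every action of $\widetilde S$ by affine homeomorphisms on a nonempty compact convex subset of a locally convex space has a fixed point. (Apply the Markov--Kakutani theorem along the derived series.)
\item[(A2)] If $1<p<\infty$ and $\eta$ is a finite positive measure on $S$, then $\int\chi(h)^\beta R_h\,d\eta(h)$ has norm $\eta(S)$ on $X_p$. (The regular representation has almost invariant vectors.)
\end{enumerate}

\subsection{Bergman spaces of the half-plane}

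On $\Pi$ we use the measure
\[
dm:=\frac{\pi^{n-1}\Gamma(\beta)}{\Gamma(\nu-1)}\,x^{\nu-2}\,dx\,dy .
\]
Integrating first over the ball $|z'|^2<\ImPt z_n$, we find
\begin{equation}\label{eq:forelli}
\int\limits_{\calU}|F(-iz_n)|\,\rho(z)^{\beta-1}dV(z)=\int\limits_\Pi|F|\,dm .
\end{equation}
This is a weighted form of the Forelli-type formula of \cite[Section 3.2]{Liu18}.

For $j=1,2$, let $\calA^j$ be the space of holomorphic functions in $L^j(m)$, with norm $\|\cdot\|_j$. The reproducing kernel of $\calA^2$ at a point $a>0$ is
\begin{equation}\label{eq:kernel}
K_a(\zeta)=\frac{2^{\nu-2}\Gamma(\nu)}{\pi^n\Gamma(\beta)}(\zeta+a)^{-\nu}
=\frac1{4\pi^n}\int\limits_0^\infty s^ne^{-s(a-1)/2}e^{-s(\zeta-1)/2}\,d\gamma(s).
\end{equation}

Define
\[
\Lambda(F):=\frac{2^{2-n}\pi^n}{(n-1)!}\int\limits_1^\infty F(x)(x-1)^{n-1}dx .
\]
The sub-mean value inequality on the discs $|\zeta-x|<x/2$ gives
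\[
\int\limits_1^\infty|F(x)|x^{n-1}dx\le C\int\limits_{\{x>1/2\}}|F|\,x^{n-2}\,dx\,dy\le C'\|F\|_1,
\]
so $\Lambda$ is bounded on $\calA^1$. In this notation the inequality of Theorem \ref{thm:extremal} reads
\begin{equation}\label{eq:goal}
\lambda\,|\Lambda(F)|\le\|F\|_1,\qquad F\in\calA^1.
\end{equation}

\subsection{Hyperbolically completely monotone functions}

A function $f:(0,\infty)\to(0,\infty)$ is hyperbolically completely monotone (HCM) if, for each $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $v+v^{-1}$. The functions $t^a$ with $a\in\bbR$, and $e^{-bt}$ and $(1+t)^{-b}$ with $b\ge0$, are HCM. The next lemma is due to Bondesson; see \cite[Section 5.1]{Bon92}, in particular Theorems 5.1.1 and 5.1.2 there.

\begin{lem}\label{lem:bondesson}
\begin{enumerate}
\item[(i)] Products and positive pointwise limits of HCM functions are HCM.
\item[(ii)] If $f_1,f_2$ are integrable HCM functions, then so is
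\[
s\longmapsto\int\limits_0^\infty f_1(s/t)f_2(t)\,\frac{dt}t .
\]
\item[(iii)] An HCM probability density $f$ is a generalized gamma convolution. That is, there are $a\ge0$ and a positive measure $U$ on $(0,\infty)$, with $\int\log(1+1/t)\,dU(t)<\infty$, such that
\[
\int\limits_0^\infty e^{-\zeta t}f(t)\,dt=\exp\Bigg\{-a\zeta-\int\limits_0^\infty\log\left(1+\frac\zeta t\right)dU(t)\Bigg\},\qquad\zeta\in\Pi .
\]
\end{enumerate}
\end{lem}

\section{Technical lemmas}

\subsection{The first eigenfunction}

\begin{lem}\label{lem:eigen}
The operator $T$ is positive semidefinite and has trace $1$. There is an HCM function $\phi$ of norm $1$ in $L^2(\gamma)$ with $T\phi=\|T\|\phi$. It is bounded, tends to $0$ as $s\to0$, and satisfies $\phi(s)\ge cs^{n/2}$ on $(0,1)$ for some $c>0$.
\end{lem}

\begin{proof}
We have $T=A^*A$, where
\[
(Af)(x):=\int\limits_0^\infty(2t)^{n/2}e^{-xt}f(t)\,d\gamma(t)
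\]
maps $L^2(\gamma)$ into $L^2\big((0,\infty),x^{n-1}dx/(n-1)!\big)$ with Hilbert--Schmidt norm $1$. This gives the first assertion.

The kernel of $T$ is $k(s/t)$, where $k(x):=2^nx^{n/2}(1+x)^{-n}$ and $0<k\le1$. Let $f$ be bounded and HCM. Then
\[
f_1(x):=\frac{k(x)}x\qquad\text{and}\qquad f_2(t):=\frac{t^{\beta-1}e^{-t}f(t)}{\Gamma(\beta)}
\]
are integrable and HCM, and
\[
(Tf)(s)=s\int\limits_0^\infty f_1(s/t)f_2(t)\,\frac{dt}{t}.
\]
By Lemma \ref{lem:bondesson}, the bounded function $Tf$ is HCM. Hence all the functions $\phi_j:=\|T\|^{-j}T^j1$ are HCM.

By the spectral theorem, $\phi_j$ converges in $L^2(\gamma)$ to the projection $\phi_\infty\ge0$ of the function $1$ onto the top eigenspace of $T$. Since the kernel is positive, that eigenspace contains the modulus of each of its elements, and so $\phi_\infty\ne0$. Since the kernel is bounded, $\phi_{j+1}=T\phi_j/\|T\|$ converges pointwise to the strictly positive function $T\phi_\infty/\|T\|$. This function is HCM by Lemma \ref{lem:bondesson}(i), and we normalize it to obtain $\phi$.

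The remaining assertions follow from $\|T\|\phi(s)=\int k(s/t)\phi(t)\,d\gamma(t)$. Use $k\le1$ and dominated convergence for the first two, and restrict the integral to $1<t<2$ for the last.
\end{proof}

\subsection{A function without zeros}

Define
\begin{equation}\label{eq:G}
G(\zeta):=\int\limits_0^\infty e^{-t(\zeta-1)/2}\,t^{n/2}\phi(t)\,d\gamma(t),\qquad\zeta\in\Pi .
\end{equation}

\begin{lem}\label{lem:G}
The function $G$ belongs to $\calA^2$, with $\|G\|_2^2=4\pi^n$, and
\begin{equation}\label{eq:lower}
|G(\zeta)|\ge G(|\zeta|)\ge c\,(1+|\zeta|)^{-\nu},\qquad \zeta\in\Pi,
\end{equation}
for some $c>0$. Moreover,
\begin{equation}\label{eq:eigen}
\lambda\,\Lambda(GH)=\int\limits_\Pi H\,\overline G\,dm,\qquad H\in\calA^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\psi(t):=t^{\beta-1+n/2}e^{-t/2}\phi(t)/\Gamma(\beta)$, so that $G(\zeta)=\int_0^\infty e^{-t\zeta/2}\psi(t)\,dt$. Plancherel's theorem gives $\int_\bbR|G(x+iy)|^2dy=4\pi\int_0^\infty e^{-tx}\psi(t)^2dt$, and therefore
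\[
\|G\|_2^2=4\pi^n\Gamma(\beta)\int\limits_0^\infty t^{1-\nu}\psi(t)^2dt=4\pi^n\int\limits_0^\infty\phi^2d\gamma=4\pi^n.
\]

The function $\psi$ is integrable and HCM, so Lemma \ref{lem:bondesson}(iii) applies to a multiple of it. In the representation given there, $\RePt\zeta\le|\zeta|$ and $|1+\zeta/t|\le1+|\zeta|/t$. This yields the first inequality in \eqref{eq:lower}. The second holds because $\psi(t)\ge c't^{\nu-1}$ on $(0,1)$.

Next let $a>0$. We insert \eqref{eq:kernel} and \eqref{eq:G} in the definition of $\Lambda$ and use
\[
\int\limits_1^\infty e^{-(s+t)(x-1)/2}(x-1)^{n-1}dx=\frac{2^n(n-1)!}{(s+t)^n}.
\]
All integrands are positive, and we obtain
\begin{align*}
\Lambda(GK_a)&=\int\limits_0^\infty\!\!\int\limits_0^\infty e^{-s(a-1)/2}\,\frac{s^nt^{n/2}}{(s+t)^n}\,\phi(t)\,d\gamma(t)\,d\gamma(s)\\
&=2^{-n}\int\limits_0^\infty e^{-s(a-1)/2}s^{n/2}(T\phi)(s)\,d\gamma(s)=\frac{G(a)}{\lambda}.
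\end{align*}
As $G(a)$ is real, this is \eqref{eq:eigen} for $H=K_a$. Both sides of \eqref{eq:eigen} are bounded functionals on $\calA^2$, and the $K_a$ with $a>0$ span a dense subspace, so \eqref{eq:eigen} holds in general.
\end{proof}

\subsection{A family of integral operators}

For $F$ holomorphic in $\Pi$, set
\[
(P_Ff)(z):=\int\limits_{\calU}F\left(\frac{2\rho(z,w)}{\rho(w)}-1\right)f(w)\,\frac{dV(w)}{\rho(w)^{n+1}},
\]
and define $P_F^+$ in the same way with $|F|$ in place of $F$. By \eqref{eq:left}, both operators commute with composition by elements of $\widetilde S$. Put $\kappa(z):=F(-iz_n)=F(2\rho(z,\bfi)-1)$. Then
\begin{equation}\label{eq:conv}
(P_Ff)(g)=\int\limits_S\kappa(h^{-1}g)f(h)\,d\tau(h)=\int\limits_S(R_hf)(g)\,\kappa(h^{-1})\,d\tau(h),
\end{equation}
and \eqref{eq:haar} and \eqref{eq:forelli} give
\begin{equation}\label{eq:mass}
\int\limits_S|\kappa(h^{-1})|\,\chi(h)^{-\beta}d\tau(h)=\|\kappa\|_{X_1}=\|F\|_1 .
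\end{equation}

\begin{lem}\label{lem:norm}
Let $F\in\calA^1$ and $1\le p\le\infty$. Then $P_F^+$ has norm at most $\|F\|_1$ on $X_p$. For $f\in X_p$, the integral defining $P_Ff$ converges absolutely at every point, and $P_Ff\in Y_p$.
\end{lem}

\begin{proof}
The norm bound follows from \eqref{eq:conv}, \eqref{eq:right}, \eqref{eq:mass} and Minkowski's inequality. The kernel of $P_F$ is holomorphic in $z$, so $P_F^+|f|$ satisfies the sub-mean value inequality on balls. Being in $X_p$, it is locally bounded. This gives both the absolute convergence and the holomorphy.
\end{proof}

For $a\in\Pi$, let $F_a(\zeta):=(\zeta+a)^{-M}$. Translation and scaling show that $\|F_a\|_1=C(\RePt a)^{\nu-M}<\infty$.

\begin{lem}\label{lem:special}
If $a>0$, $1\le p\le\infty$ and $f\in Y_p$, then $P_{F_a}f=\Lambda(F_a)f$.
\end{lem}

\begin{proof}
By invariance it is enough to compare the values at $\bfi$. Write $w=(w',u+i|w'|^2+iv)$, so that $\rho(w)=v$ and
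\[
\frac{2\rho(\bfi,w)}{\rho(w)}-1=\frac{1+|w'|^2+iu}{v}.
\]
Averaging over the rotations $w'\mapsto e^{i\theta}w'$ replaces $f(w)$ by $f(0',w_n)$. With $f_0(\zeta):=f(0',i\zeta)$ we get
\[
(P_{F_a}f)(\bfi)=\int\limits_{\bbC^{n-1}}\int\limits_0^\infty\int\limits_\bbR\frac{v^{M-n-1}f_0(|w'|^2+v-iu)}{(1+|w'|^2+av+iu)^M}\,du\,dv\,dV(w').
\]
By \eqref{eq:pointwise}, $|f_0(\zeta)|\le C(\RePt\zeta)^{-b}$ with $b>0$. Let $D:=-d/d\zeta$. Cauchy's formula shows that the integral in $u$ equals
\[
\frac{2\pi}{(M-1)!}\,v^{M-n-1}(D^{M-1}f_0)\big(1+2|w'|^2+(1+a)v\big).
\]
Cauchy's estimates give $|D^jf_0(x)|\le C_jx^{-b-j}$ for $x>0$. Integration by parts therefore yields
\[
\int\limits_0^\infty v^{l-1}(D^{l+j}f_0)(x+v)\,dv=(l-1)!\,(D^jf_0)(x),\qquad l\ge1,\ j\ge0 .
\]
We apply this with $l=M-n$ to the integral in $v$. If $n\geq2$, we apply it again with $l=n-1$ to the integral in $w'$, written in polar coordinates. The result is
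\[
(P_{F_a}f)(\bfi)=2\pi\left(\frac\pi2\right)^{n-1}\frac{(M-n-1)!}{(M-1)!}\,(1+a)^{n-M}f(\bfi).
\]
By the beta integral, the coefficient of $f(\bfi)$ is $\Lambda(F_a)$.
\end{proof}

\begin{lem}\label{lem:dense}
The functions $F_a$, $a>0$, span a dense subspace of $\calA^1$. Consequently,
\begin{equation}\label{eq:repro}
P_Ff=\Lambda(F)f\qquad\text{for all }F\in\calA^1,\ f\in Y_p,\ 1\le p\le\infty .
\end{equation}
\end{lem}

\begin{proof}
Every $F\in\calA^1$ satisfies the classical reproducing formula \cite{CR80}
\[
F=c_M\int\limits_\Pi F(x+iy)\,F_{x-iy}\;x^{M-2}\,dx\,dy .
\]
(It is also the case $n=p=a=1$ of Lemma \ref{lem:special}, with $\nu-1$ in place of $\beta$.) The integral converges absolutely in $\calA^1$, because $\|F_{x-iy}\|_1=Cx^{\nu-M}$. The map $a\mapsto F_a$ is holomorphic from $\Pi$ to $\calA^1$. Hence a bounded functional that vanishes on $F_a$ for all $a>0$ vanishes on $F_a$ for all $a\in\Pi$, and then on every $F$. This proves the density.

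By Lemma \ref{lem:norm}, both sides of \eqref{eq:repro} are continuous in $F$. So \eqref{eq:repro} follows from Lemma \ref{lem:special}.
\end{proof}

\section{Proof of Theorem \ref{thm:extremal}}

Let $a>0$. By \eqref{eq:lower}, the function $H:=F_a/G$ is holomorphic in $\Pi$ and $|H(\zeta)|\le C(1+|\zeta|)^{\nu-M}$. Since $M>2\nu$, it belongs to $\calA^2$. So \eqref{eq:eigen} shows that
\begin{equation}\label{eq:dual}
\lambda\,\Lambda(F)=\int\limits_\Pi F\;\frac{\overline G}{G}\;dm
\end{equation}
for $F=F_a$. By Lemma \ref{lem:dense}, the identity \eqref{eq:dual} holds for all $F\in\calA^1$. As $|\overline G/G|=1$, we obtain \eqref{eq:goal}.

For $F\ne0$, equality holds if and only if $F\overline G/G=|G|^2F/G^2$ has constant argument almost everywhere. The function $F/G^2$ is holomorphic, so this means that it is constant. Since $G^2\in\calA^1$ by Lemma \ref{lem:G}, the theorem follows. \qed

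\section{Proofs of Theorems \ref{thm:main} and \ref{thm:regular}}

For an operator $P$ on $X_p$, put $N(P):=\|P\|$ if $p=1$ or $p=\infty$, and $N(P):=\|P\|_{\rm reg}$ otherwise. By Section 2.1, both theorems follow once we show that the minimum of $N(P)$ over the projections of $X_p$ onto $Y_p$ is $\lambda$, for every $1\le p\le\infty$.

\subsection{The upper estimate}

Let $F:=\lambda G^2/(4\pi^n)$. By Lemma \ref{lem:G}, $\Lambda(F)=1$ and $\|F\|_1=\lambda$. Lemmas \ref{lem:norm} and \ref{lem:dense} now show that
\begin{equation}\label{eq:minimal}
(Pf)(z):=\frac{\lambda}{4\pi^n}\int\limits_{\calU}G\left(\frac{2\rho(z,w)}{\rho(w)}-1\right)^{2}f(w)\,\frac{dV(w)}{\rho(w)^{n+1}}
\end{equation}
is a projection of $X_p$ onto $Y_p$ with $N(P)\le\lambda$.

\subsection{The lower estimate}

Suppose that some projection of $X_p$ onto $Y_p$ has $N(P)<B<\infty$. We prove that $B\ge\lambda$.

\subsubsection*{Step 1: averaging}
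By \eqref{eq:left}, composition with $g\in\widetilde S$ is a multiple of an isometry of $X_p$, and it preserves positivity and $Y_p$. Thus $\widetilde S$ acts on projections by conjugation, without changing $N$.

Let $p=1$ or $p=\infty$. Closed balls of $Y_p$ are compact for locally uniform convergence, by \eqref{eq:pointwise}, Montel's theorem and Fatou's lemma. By Tychonoff's theorem, the projections onto $Y_p$ of norm at most $B$ form a compact convex set for the topology of locally uniform convergence of each $Pf$.

Let $1<p<\infty$. We consider instead the pairs $(P,Q)$ in which $P$ is a projection onto $Y_p$, the operator $Q$ preserves positivity, $\|Q\|\le B$, and $|Pf|\le Q|f|$ for all $f$. The last condition says that $\RePt(e^{i\theta}Pf)\le Q|f|$ for all $\theta$. So these pairs form a convex set that is compact in the weak operator topology.

In either case (A1) provides a fixed point. We may therefore assume that $N(P)\le B$ and that
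\[
P(f\circ g)=(Pf)\circ g,\qquad g\in\widetilde S .
\]

\subsubsection*{Step 2: the kernel}
By \eqref{eq:pointwise}, there is a Radon measure $\eta$ on $S$ with $(Pf)(\bfi)=\int f\,d\eta$ for $f\in C_c(S)$. By invariance,
\[
(Pf)(g)=\int\limits_Sf(gh)\,d\eta(h).
\]
Choose $f_j\in C_c(S)$ with $f_j\ge0$ and $\int f_j\,d\tau=1$, invariant under the rotations $z'\mapsto e^{i\theta}z'$, and with supports shrinking to $\bfi$. For $\varphi\in C_c(S)$, formula \eqref{eq:haar} gives
\begin{align*}
\int\limits_S\varphi\,Pf_j\,d\tau&=\int\limits_Sf_j(g)\Bigg\{\int\limits_S\varphi(gh^{-1})\chi(h)^n\,d\eta(h)\Bigg\}d\tau(g)\\
&\longrightarrow\int\limits_S\varphi(h^{-1})\chi(h)^n\,d\eta(h).
\end{align*}
Thus the holomorphic functions $Pf_j$ converge as distributions, and hence locally uniformly, to a holomorphic function $\kappa$. Comparing the limit with the second formula in \eqref{eq:haar}, we see that $d\eta(h)=\kappa(h^{-1})\,d\tau(h)$.

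Each $Pf_j$, and therefore $\kappa$, is invariant under $z'\mapsto e^{i\theta}z'$. A holomorphic function with this property does not depend on $z'$. So $\kappa(z)=F(-iz_n)$ for some $F$ holomorphic in $\Pi$, and $P=P_F$ on $C_c(S)$ by \eqref{eq:conv}.

\subsubsection*{Step 3: the bound $\|F\|_1\le B$}
We treat the three ranges of $p$ separately.

\emph{Case 1: $p=1$.} Since $\|f_j\|_{X_1}\to1$, Fatou's lemma and \eqref{eq:mass} give
\[
\|F\|_1=\|\kappa\|_{X_1}\le\liminf_j\|Pf_j\|_{X_1}\le B.
\]

\emph{Case 2: $p=\infty$.} Here $|\int f\,d\eta|\le B\sup\chi^\beta|f|$ for all $f\in C_c(S)$. Hence $\int\chi^{-\beta}d|\eta|\le B$, and the left side is $\|F\|_1$ by \eqref{eq:mass}.

\emph{Case 3: $1<p<\infty$.} Let $0\le f\in C_c(S)$. Then $P_F^+f$ is the pointwise supremum of $|P\varphi|$ as $\varphi$ runs over a countable uniformly dense subset of $\{\varphi\in C_c(S):|\varphi|\le f\}$. So $P_F^+f\le Qf$ almost everywhere. It follows that $\int_ER_h\,d|\eta|(h)$ has norm at most $B$ on $X_p$ for each compact $E\subset S$. By (A2), $\int_E\chi^{-\beta}d|\eta|\le B$. Letting $E$ increase to $S$ and using \eqref{eq:mass}, we get $\|F\|_1\le B$.

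\subsubsection*{Step 4: conclusion}
By Lemma \ref{lem:norm}, $P_F$ is bounded, so it agrees with $P$ on the closure of $C_c(S)$ in $X_p$. Consider $f(z):=(i+z_n)^{-M}$. For $p<\infty$ it lies in $Y_p$, by \eqref{eq:forelli} with $p\beta$ in place of $\beta$, and the closure is all of $X_p$. For $p=\infty$ it lies in $Y_\infty$ and in the closure, because $\rho^\beta f$ tends to $0$ as $z$ leaves compact subsets of $\calU$. By \eqref{eq:repro},
\[
f=Pf=P_Ff=\Lambda(F)f .
\]
Hence $\Lambda(F)=1$, and \eqref{eq:goal} yields $\lambda\le\|F\|_1\le B$. \qed

\section{Proofs of Corollaries \ref{cor:size} and \ref{cor:FR}}

\begin{proof}[Proof of Corollary \ref{cor:size}]
By Lemma \ref{lem:eigen}, $\tr T^2\le\|T\|\le1$. Under $\gamma\times\gamma$ the ratio $s/(s+t)$ has the beta distribution with parameters $(\beta,\beta)$. Therefore
\[
\tr T^2=\int\limits_0^\infty\!\!\int\limits_0^\infty\left(\frac{4st}{(s+t)^2}\right)^{n}d\gamma(s)\,d\gamma(t)=\frac{4^n(\beta)_n^2}{(2\beta)_{2n}}=\frac{(\beta)_n}{\left(\beta+\frac12\right)_n}.
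\]

The substitution $t=e^x$ shows that $T$ is unitarily equivalent to the operator $f\mapsto\sqrt\omega\,\big(k_n*(\sqrt\omega f)\big)$ on $L^2(\bbR)$, where
\[
k_n(x):=\cosh^{-n}(x/2),\qquad\omega(x):=\frac{\exp(\beta x-e^x)}{\Gamma(\beta)} .
\]
Consequently
\[
\|T\|\le\|k_n\|_{L^1}\max\omega=\frac{2\sqrt\pi\,\Gamma\left(\frac n2\right)}{\Gamma\left(\frac{n+1}2\right)}\cdot\frac{\beta^\beta e^{-\beta}}{\Gamma(\beta)},
\]
and \eqref{eq:bounds} is proved. As $n\to\infty$, the functions $k_n/\|k_n\|_{L^1}$ form an approximate identity. So the above operators, divided by $\|k_n\|_{L^1}$, converge strongly to multiplication by $\omega$. Hence $\|T\|/\|k_n\|_{L^1}\to\max\omega$, which gives \eqref{eq:asymp}.

Now let $n=\beta=1$ and $\mu:=\|T\|$, so that $\lambda(\mathcal B)=2/\mu$ and $\tr T^2=\frac23$. Let $\Delta$ be the triangle $s,t,u>0$, $s+t+u=1$. By homogeneity,
\[
\tr T^3=16\int\limits_\Delta\frac{stu\;ds\,dt}{(1-s)(1-t)(1-u)} .
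\]
On $\Delta$ the integrand equals
\[
\sum\frac1{1-s}-\frac12\sum\frac1{(1-s)(1-t)}-1,
\]
where both sums are cyclic. The integrals of $(1-s)^{-1}$, $(1-s)^{-1}(1-t)^{-1}$ and $1$ are $1$, $\pi^2/6$ and $\frac12$. Thus
\[
\tr T^3=40-4\pi^2=0.52158\ldots .
\]
Since the eigenvalues are nonnegative,
\[
\mu^3\le 40-4\pi^2\le\mu^3+\left(\tfrac23-\mu^2\right)^{3/2}.
\]
The left inequality gives $\mu<0.805$, as $0.805^3>0.5216$. We know that $\mu\ge\frac23$. In that range the right side increases with $\mu$, and at $\mu=0.8033$ it is less than $0.5215$. Hence $0.8033<\mu<0.805$, and so $2.484<2/\mu<2.490$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FR}]
Take $\beta=\alpha+1$ and
\[
F(\zeta):=\frac{\Gamma(n+1+\sigma)}{4\pi^n\Gamma(1+\sigma)}\left(\frac{1+\zeta}2\right)^{-n-1-\sigma}.
\]
The beta integral gives $\Lambda(F)=1$. By Liu's integral formula \cite[Section 3.3]{Liu18},
\[
\int\limits_{\calU}\frac{\rho(z)^\alpha\,dV(z)}{|\rho(z,\bfi)|^{n+1+\sigma}}=\frac{4\pi^n\Gamma(1+\alpha)\Gamma(\sigma-\alpha)}{\Gamma^2\left(\frac{n+1+\sigma}2\right)} .
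\]
Together with \eqref{eq:forelli} and \eqref{eq:FR}, this shows that $\|F\|_1=\|Q_\sigma\|$.

If $\|Q_\sigma\|=\lambda$, then $G^2$ is a multiple of $F$ by Theorem \ref{thm:extremal}. Uniqueness of Laplace transforms then makes $\phi$ a multiple of a power of $t$. This is impossible, because $\phi$ is positive and bounded and tends to $0$ at the origin.

For $\alpha=0$, the duplication formula turns \eqref{eq:FR} into
\[
\|Q_\sigma\|=\frac{2^n}{\sqrt\pi}\cdot\frac{2^\sigma}{\sigma}\cdot\frac{\Gamma\left(\frac{n+2+\sigma}2\right)}{\Gamma\left(\frac{n+1+\sigma}2\right)} .
\]
The last quotient increases with $\sigma$, and for each fixed $\sigma\ge0$ it is asymptotic to $\sqrt{n/2}$. The minimum of $2^\sigma/\sigma$ is $e\log2$. Hence
\[
\inf_{\sigma>0}\|Q_\sigma\|\sim(e\log2)\,2^n\sqrt{\frac n{2\pi}},
\]
and we divide by \eqref{eq:asymp} with $\beta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:domains}}

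We use Pinchuk's scaling method \cite{Pin91}. Let $P$ be a bounded projection of $L^1(\Omega)$ onto $A^1(\Omega)$. Choose a boundary point farthest from some fixed point of $\Omega$. After a translation and a unitary map, this boundary point is $0$ and $\Omega\subset\{\ImPt z_n>c|z|^2\}$ for some $c>0$. Near $0$ the domain is given by $\ImPt z_n>\Psi(z',\RePt z_n)$, where $\Psi$ is $C^2$ and vanishes at $0$ together with its gradient. Let $q(z')$ be the quadratic part of $\Psi(z',0)$, so that $q(z')\ge c|z'|^2$. Put
\begin{gather*}
\Omega_\epsilon:=\{z:(\sqrt\epsilon\,z',\epsilon z_n)\in\Omega\},\\
\Omega_0:=\{\ImPt z_n>q(z')\},\qquad\Omega_*:=\{\ImPt z_n>c|z'|^2\}.
\end{gather*}
The domains $\Omega_\epsilon$ and $\Omega_0$ lie in $\Omega_*$. By Taylor's formula, each compact subset of $\Omega_0$ lies in $\Omega_\epsilon$ for small $\epsilon$, and the indicator of $\Omega_\epsilon$ tends to that of $\Omega_0$ almost everywhere as $\epsilon\to0$.

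Transport $P$ to a projection $P_\epsilon$ of $L^1(\Omega_\epsilon)$ onto $A^1(\Omega_\epsilon)$ with the same norm. For $f\in L^1(\Omega_0)$, extended by zero, let $P_0f$ be the locally uniform limit on $\Omega_0$ of $P_\epsilon(f|_{\Omega_\epsilon})$ along a fixed ultrafilter converging to $0$. By Montel's theorem and Fatou's lemma, $P_0$ is a linear map of $L^1(\Omega_0)$ into $A^1(\Omega_0)$ with $\|P_0\|\le\|P\|$.

We claim that $P_0$ is a projection onto $A^1(\Omega_0)$. Suppose first that $f\in A^1(\Omega_0)$ has an extension $\tilde f\in A^1(\Omega_*)$. Then
\[
\|P_\epsilon(f|_{\Omega_\epsilon})-\tilde f\|_{L^1(\Omega_\epsilon)}\le\|P\|\int\limits_{\Omega_\epsilon\setminus\Omega_0}|\tilde f|\,dV\longrightarrow0,
\]
so $P_0f=f$. For general $f\in A^1(\Omega_0)$, put $f_r(z):=f(rz',z_n)$. Since $q$ is positive definite, $q(rz')\le q(z')$ for all $z'$ when $r$ lies in a suitable complex neighbourhood of the interval $(0,1)$. There the map $r\mapsto f_r\in A^1(\Omega_0)$ is continuous and pointwise holomorphic, hence holomorphic. For small $r>0$ we have $q(rz')\le c|z'|^2$, so $f_r$ extends to an element of $A^1(\Omega_*)$ and $P_0f_r=f_r$. By analytic continuation this identity holds for all $0<r<1$. As $f_r\to f$ in $L^1(\Omega_0)$ when $r\to1$, the claim follows.

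Finally, write $q(z')=|Lz'|^2+\RePt q_0(z')$, with $L$ an invertible complex linear map and $q_0$ a holomorphic quadratic form. The map $z\mapsto(Lz',z_n-iq_0(z'))$ is a biholomorphism of $\Omega_0$ onto $\calU$ with constant Jacobian. Theorem \ref{thm:main} with $\alpha=0$ now gives $\|P\|\ge\|P_0\|\ge\lambda_n(1)$. \qed

\end{document}
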